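\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Cr}{Cr}
\DeclareMathOperator{\disc}{disc}

\title{Deterministic Sketches for Higher Connectivity\\ Under Arbitrary Edge Deletions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
What can a subquadratic deterministic message reveal about a graph after any number of its edges are deleted? Khanna, Putterman, and Sudan, and independently Parter and Tzalik, showed that $\widetilde O(n^{7/4})$ bits determine whether the surviving graph is connected, and that $\widetilde\Omega(n^{3/2})$ bits are necessary.

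We strengthen the upper bound. A message of $O(n^{7/4}\sqrt{\log n})$ bits, shorter than the earlier ones by logarithmic factors, identifies \emph{every} cut with at most $n^{3/4}/\sqrt{\log n}$ surviving edges and lists those edges. For this task the length is optimal up to a constant factor. More generally, deciding $k$-edge-connectivity after arbitrary deletions takes $\Theta(nk\log(n/k))$ bits whenever $n^{3/4}/\sqrt{\log n}\le k\le n/8$. With $\widetilde O(n^{7/4})$ bits we also handle $n^{3/4}$ vertex failures, multigraphs of polynomial multiplicity, and connectivity of hypergraphs with polynomially many hyperedges.

We do not close the gap between the exponents $3/2$ and $7/4$ for plain connectivity. We do show that the vector chromatic number of the associated conflict graph is $2^{\widetilde\Theta(n^{3/2})}$. Up to logarithmic factors in the exponent, this answers a question of Khanna, Putterman, and Sudan, and it shows that their lower-bound method cannot pass $3/2$.
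\end{abstract}

\section{Introduction}

\subsection{Background}

Alice holds a simple graph $G_A$ on $V=[n]$, and Bob holds a subgraph $G_B\subseteq G_A$. Alice sends one deterministic message, and Bob must then answer a question about $G_A-G_B$ without error. Equivalently, the message is a fault-tolerant oracle for $G_A$ with no limit on the number of failed edges.

Two facts describe this model. Deciding connectivity takes between $\widetilde\Omega(n^{3/2})$ and $\widetilde O(n^{7/4})$ bits \cite{KPS,PT}. Naming one surviving edge, whenever there is one, takes $\Omega(n^2)$ bits, because Bob can delete that edge and ask again \cite{KPS}.

The known protocols rest on a test for whether a cut is \emph{empty}. Their analysis compares two graphs whose crossing edge sets are nested. This hypothesis fails as soon as one crossing edge survives, or one vertex with unknown neighbors is removed. We therefore ask:
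\begin{center}
\emph{How much of the cut structure of $G_A-G_B$ can be read from $n^{7/4}$ bits?}
\end{center}

\subsection{Our Results}

For disjoint $S,T\subseteq V$, let $G[S,T]$ be the set of edges of $G$ between $S$ and $T$. We call $(S,T)$ a \emph{$z$-separation} if at most $z$ vertices lie outside $S\cup T$. These vertices should be thought of as failed, so a $0$-separation is an ordinary cut.

\begin{theorem}\label{thm:main}
For all integers $0\le k,z\le n$, there is a deterministic protocol with messages of
\[
O\Bigl(n^{7/4}\sqrt{\log n}\;+\;nk\log\frac{2n}{k}\;+\;nz\log^2 n\Bigr)
\]
bits (the middle term is $0$ for $k=0$) with the following guarantee. For every $G_B\subseteq G_A$ and every $z$-separation $(S,T)$, Bob decides whether $(G_A-G_B)[S,T]$ has at most $k$ edges, and if so, lists them.
\end{theorem}

The upper bound in the main theorem of \cite{KPS} is the case $k=z=0$. Counting the logarithms in their construction gives $O(n^{7/4}\log^2 n)$ bits. Theorem~\ref{thm:main} lowers this to $O(n^{7/4}\sqrt{\log n})$ bits while raising $k$ from $0$ to $n^{3/4}/\sqrt{\log n}$. From that point on the protocol is optimal up to a constant factor, even if Bob outputs a single bit.

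\begin{theorem}\label{thm:tight}
For $n^{3/4}/\sqrt{\log n}\le k\le n/8$, the deterministic one-way complexity of deciding whether $G_A-G_B$ is $k$-edge-connected is $\Theta(nk\log(n/k))$.
\end{theorem}

In this range, a message that survives arbitrary deletions is thus no longer, up to a constant factor, than a list of $nk$ edges. The protocol also extends to other kinds of failures and inputs.

\begin{corollary}\label{cor:ext}
The following hold under any number of valid edge deletions.
\begin{enumerate}
\item With $O(n^{7/4}\sqrt{\log n}+nz\log^2n)$ bits, Bob finds the connected components after any $z$ or fewer vertices also fail. In particular, he decides $z$-vertex-connectivity. The former task requires $z(n-z)$ bits.
\item Theorem~\ref{thm:main} holds for multigraphs with multiplicities below $2^w$, with messages $w$ times as long.
\item With $O(n^{7/4}\sqrt{\log n}\,\log(m+1))$ bits, Bob finds the connected components of a hypergraph with at most $m$ hyperedges, of arbitrary sizes.
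\end{enumerate}
\end{corollary}

Our last result concerns the lower bound. Let $P_n$ be the graph whose vertices are the graphs on $V$, with $G$ and $H$ adjacent when $G\setminus H$ and $H\setminus G$ have different connected components. Protocols for reporting components are exactly the proper colorings of $P_n$ \cite{KPS,PT}. The certificate in \cite{KPS} shows that the vector chromatic number $\chi_v(P_n)$ is at least $2^{\Omega(n^{3/2}/\log n)}$, and their second open question asks whether it is at most $2^{O(n^{3/2})}$.

\begin{theorem}\label{thm:vector}
$\log\chi_v(P_n)=O(n^{3/2}\log^{7/2}n)$.
\end{theorem}

\subsection{Related Work}

\paragraph{Unrestricted deletions.}
The closest works are \cite{KPS} and \cite{PT}, and we build on both. The nested samples of Section~\ref{sec:samples} and the identity of Section~\ref{sec:identity} appear in each of them in some form. The proof of Lemma~\ref{lem:light} adapts the rank-counting argument of \cite{KPS} to $\F_2$, and the use of bucket counts comes from \cite{PT}. Yao and Liu \cite{YL} decode connected components in polynomial time from $O(n^{7/4}\log^5 n)$ bits. Their decoder also sets aside vertices of high crossing degree, erases the buckets that contain them, and uses Vandermonde measurements. Our bounds concern message length only, and we make no claim about running time.

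\paragraph{Bounded deletions.}
For at most $f$ deletions, Khanna, Konrad, and Putterman \cite{KKP} use $\widetilde O(n\sqrt f)$ bits. Parter and Tzalik \cite{PT} improve this to $\widetilde O(nf^{2/5})$ for connectivity.

\paragraph{Higher connectivity.}
Sun and Woodruff \cite{SW} prove deterministic space lower bounds for $k$-connectivity in insertion-only streams. The lower bound in Theorem~\ref{thm:tight} is an elementary encoding argument of a similar kind, arranged so that Bob only deletes edges. The lower bound for vertex failures is the standard one; see Duan and Pettie \cite{DP}.

\subsection{Technical Overview}

\paragraph{The upper bound.}
Suppose that $G$ and $H$ receive the same message, and that at most $k$ edges of $G[S,T]$ are missing from $H$. We must show that $G[S,T]=H[S,T]$. The earlier protocols, where $k=0$, prove this equality on each of $O(\log n)$ nested samples of the edges, and each sample carries a sketch over the integers.

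We maintain a weaker invariant: on each sample, the two graphs agree across $(S,T)$ \emph{once a few vertices are set aside}. Given the invariant on one sample, discrepancy bounds show that the disagreement on the next has $O(n^{3/2})$ edges, and that only $O(n^{2/3})$ vertices have degree above $n^{2/3}$ in it. We set those vertices aside. A sketch over $\F_2$ confines what remains to a few further vertices, and we set those aside too. This step does not use the signs of the disagreements, and its cost does not depend on $k$.

At the end, every disagreement touches a set of at most $n^{0.7}$ vertices. We then use the signs once, on the whole graph. Bucket counts show that each of these vertices has $O(k+z+n^{0.7})$ disagreements, and a binary code shows that it has none.

\paragraph{The vector coloring.}
For a partition of $V$, the relation ``$G$ and $H$ agree on all pairs between different parts'' is an equivalence, so its matrix is positive semidefinite. We add up these matrices, giving finer partitions larger weights. For adjacent $G$ and $H$, some component of their difference on some sample has a cut with $\widetilde O(\sqrt n)$ edges per vertex of its smaller side. The weight of the refined partition pays for a negative term that cancels the entry $(G,H)$. A vertex lies on the smaller side at most $\log n$ times per sample, so the total weight is $2^{\widetilde O(n^{3/2})}$.

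\subsection{Open Questions}

\paragraph{1. Plain connectivity.} The exponent remains between $3/2$ and $7/4$. By Theorem~\ref{thm:vector}, raising the lower exponent requires a bound on $\chi(P_n)$ that does not hold for $\chi_v(P_n)$.

\paragraph{2. Intermediate $k$.} Does Theorem~\ref{thm:tight} hold, up to logarithmic factors, down to $k=\sqrt n$?

\subsection{Organization}

Section~\ref{sec:prelim} collects preliminaries. Section~\ref{sec:upper} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:ext}. Section~\ref{sec:lower} proves Theorem~\ref{thm:tight}, and Section~\ref{sec:vector} proves Theorem~\ref{thm:vector}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Problem Setting}

Logarithms are in base $2$, and $n$ is sufficiently large. We identify a graph $G$ with its edge set and write $A_G$ for its adjacency matrix. We write $\bar S=V\setminus S$.

\begin{definition}
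An assignment of messages to graphs is \emph{$(k,z)$-separating} if, for all $G,H$ with the same message and every $z$-separation $(S,T)$,
\[
|G[S,T]\setminus H|\le k\quad\Longrightarrow\quad G[S,T]=H[S,T].
\]
\end{definition}

\begin{claim}\label{clm:decode}
A $(k,z)$-separating assignment gives the guarantee of Theorem~\ref{thm:main}.
\end{claim}

\begin{proof}
Bob picks any graph $H\supseteq G_B$ with the received message and answers according to $H-G_B$. Such a graph exists, since $G_A$ is one. We have $G_A\setminus H\subseteq G_A-G_B$ and $H\setminus G_A\subseteq H-G_B$. So if either $(G_A-G_B)[S,T]$ or $(H-G_B)[S,T]$ has at most $k$ edges, then $G_A[S,T]=H[S,T]$, and the two surviving sets coincide.
\end{proof}

\subsection{Nested Samples}\label{sec:samples}

Let $L=\lceil\frac12\log n\rceil$. A \emph{chain} is a sequence of graphs $K_n=M_0\supseteq M_1\supseteq\dots\supseteq M_L$. Given a chain and a graph $G$, put $G_j=G\cap M_j$ and
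\[
\disc_j(G;S,T)=\Bigl|\,|G_j[S,T]|-2\,|G_{j+1}[S,T]|\,\Bigr|.
\]
The chain is \emph{good for $G$} if $|M_j|\le 2^{-j}n^2$ for all $j\le L$ and, for all $j<L$ and all disjoint $S,T$,
\begin{align}
\disc_j(G;S,T)&\le 2\sqrt{n\cdot\min\{2^{-j}n^2,\ |S||T|\}},\label{eq:rect}\\
\disc_j(G;S,\bar S)&\le 2|S|\sqrt{n\log n}.\label{eq:cut}
\end{align}

\begin{lemma}\label{lem:chains}
There is a list of $n^2$ chains that contains a good chain for every graph.
\end{lemma}

\begin{proof}
Fix $G$, and form $M_{j+1}$ by keeping each edge of $M_j$ independently with probability $1/2$. The size bounds hold with probability $1-o(1)$ by the Chernoff bound.

Given $M_j$, the discrepancy is the absolute value of a sum of $m=|G_j[S,T]|$ independent signs, where $m\le\min\{|M_j|,|S||T|\}$. By Hoeffding's inequality it exceeds $\sqrt{2ma}$ with probability at most $2e^{-a}$. For \eqref{eq:rect}, take $a=2n$ and sum over at most $L3^n$ choices of $(j,S,T)$. For \eqref{eq:cut}, take $a=2|S|\log n$, which gives total failure probability at most $2L\sum_{i\ge1}n^{-i}$. Both sums are $o(1)$.

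A random chain is therefore good for $G$ with probability at least $1/2$. Among $n^2$ independent chains, none is good for $G$ with probability at most $2^{-n^2}$. A union bound over the $2^{\binom n2}$ graphs finishes the proof.
\end{proof}

We fix such a list. The \emph{class} of $G$ consists of the index of its first good chain, together with the graph $G_L$. Since $|M_L|\le n^{3/2}$, there are at most $n^22^{n^{3/2}}$ classes.

\subsection{A Cancellation Identity}\label{sec:identity}

\begin{claim}\label{clm:cancel}
Let $\Delta$ be a symmetric $n\times n$ matrix over a field, and suppose $\Delta x=\Delta y=0$. Then for every $S\subseteq V$,
\[
\sum_{a\in S,\ b\notin S}\Delta_{ab}\,(x_ay_b-y_ax_b)=0.
\]
\end{claim}

\begin{proof}
Expand $0=\sum_{a\in S}\bigl(x_a(\Delta y)_a-y_a(\Delta x)_a\bigr)$. The terms with $a=b$ vanish. For distinct $a,b\in S$, the terms indexed by $(a,b)$ and $(b,a)$ cancel.
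\end{proof}

\section{An Upper Bound for All Small Cuts}\label{sec:upper}

In this section we prove Theorem~\ref{thm:main}. We use two sketches. The first confines a sparse disagreement of low degree to a few vertices.

\begin{lemma}\label{lem:light}
Let $s,d,K$ be positive integers with $(d+1)\log n\le s$. There is a matrix $X\in\F_2^{n\times t}$, with $t=O(s+\sqrt{K\log n})$, for which the following holds. Suppose $A_GX=A_HX$, and let $(S,T)$ be an $s$-separation. If $(G\triangle H)[S,T]$ has at most $K$ edges and maximum degree at most $d$, then it has at most $d\log n$ non-isolated vertices.
\end{lemma}

The second rules out a disagreement that has a small vertex cover and is almost one-sided.

\begin{lemma}\label{lem:cover}
Let $k\ge0$ and $s\ge1$ be integers with $3k+2s\le n$. There is a sketch of $O(nk\log(2n/k)+ns\log^2n)$ bits for which the following holds. Suppose $G$ and $H$ have the same sketch, $S$ and $T$ are disjoint, and
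\begin{enumerate}
\item $|G[S,T]\setminus H|\le k$;
\item some set $W\supseteq V\setminus(S\cup T)$ of size at most $s$ meets every edge of $(G\triangle H)[S,T]$.
\end{enumerate}
Then $G[S,T]=H[S,T]$.
\end{lemma}

We first deduce the theorem and then prove the two lemmas.

\subsection{Proof of Theorem~\ref{thm:main}}

\begin{proof}
If $k$ or $z$ exceeds $n/10$, Alice sends her whole graph. Otherwise set
\[
d=\lceil n^{2/3}\rceil,\qquad s=z+\lceil n^{0.7}\rceil,\qquad K_j=\bigl\lceil 6\sqrt{2^{-j}n^3}\,\bigr\rceil\quad(0\le j<L).
\]
Let $X_j$ be the matrix of Lemma~\ref{lem:light} for $(s,d,K_j)$. The message of $G$ consists of:
\begin{enumerate}
\item the class of $G$;
\item the products $A_{G_j}X_j$ over $\F_2$, for $0\le j<L$;
\item the sketch of Lemma~\ref{lem:cover} for $(k,s)$, applied to $G$.
\end{enumerate}
The first item takes $O(n^{3/2})$ bits. The second takes
\[
\sum_{j<L}O\bigl(ns+2^{-j/4}n^{7/4}\sqrt{\log n}\bigr)=O\bigl(ns\log n+n^{7/4}\sqrt{\log n}\bigr)
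\]
bits. Since $ns\log^2n=nz\log^2n+o(n^{7/4})$, the total is as claimed.

By Claim~\ref{clm:decode}, it remains to show that this assignment is $(k,z)$-separating. Let $G,H$ have the same message, and let $(S,T)$ be a $z$-separation with $|G[S,T]\setminus H|\le k$. Put $\gamma=72n^{2/3}+d\log n$, so that $L\gamma\le n^{0.7}$. For $j=L,\dots,0$ we construct a set $Q_j$ with $|Q_j|\le(L-j)\gamma$ and
\begin{equation}\label{eq:invariant}
G_j[S\setminus Q_j,\,T\setminus Q_j]=H_j[S\setminus Q_j,\,T\setminus Q_j].
\end{equation}
As $G_L=H_L$, we may take $Q_L=\emptyset$.

Given $Q_{j+1}$, let $S'=S\setminus Q_{j+1}$, $T'=T\setminus Q_{j+1}$, and $B=(G_j\triangle H_j)[S',T']$. Consider any $S''\subseteq S'$ and $T''\subseteq T'$. At most $k\le n$ edges of $B$ belong to $G$, and $G_{j+1}$ agrees with $H_{j+1}$ between $S''$ and $T''$. The common chain is good for both graphs, so \eqref{eq:rect} gives
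\begin{equation}\label{eq:B}
\begin{aligned}
|B[S'',T'']|&\le |H_j[S'',T'']|-|G_j[S'',T'']|+2k\\
&\le 4\sqrt{n\cdot\min\{2^{-j}n^2,\ |S''||T''|\}}+2n.
\end{aligned}
\end{equation}
In particular $|B|\le K_j$, because $2^{-j}n^3\ge n^2$.

Let $U$ be the set of vertices whose degree in $B$ exceeds $d$. If $u=|U\cap S'|$ is positive, then \eqref{eq:B} applied to $(U\cap S',T')$ gives $du\le 6n\sqrt u$, and so $u\le36n^{2/3}$. The same holds for $U\cap T'$. Hence $|U|\le72n^{2/3}$.

The pair $(S'\setminus U,T'\setminus U)$ is an $s$-separation, as $|Q_{j+1}|+|U|\le n^{0.7}$. Across it, $G_j\triangle H_j$ has at most $K_j$ edges and maximum degree at most $d$. By Lemma~\ref{lem:light}, these edges touch a set $U'$ of at most $d\log n$ vertices. Then $Q_j=Q_{j+1}\cup U\cup U'$ has the required size and satisfies \eqref{eq:invariant}.

Finally, $G_0=G$ and $H_0=H$. The set $W=Q_0\cup(V\setminus(S\cup T))$ has size at most $s$ and meets every edge of $(G\triangle H)[S,T]$. Lemma~\ref{lem:cover} gives $G[S,T]=H[S,T]$.
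\end{proof}

\subsection{Proof of Lemma~\ref{lem:light}}

\begin{proof}
Let $\ell=64s+\lceil8\sqrt{K\log n}\,\rceil$, and let $X=[X'\mid X'']$, where $X',X''\in\F_2^{n\times(s+\ell)}$ are independent and uniform.

A \emph{candidate} is a pair $(Z,B)$, where $|Z|\le s$ and $B$ is a graph on $V\setminus Z$ with at most $K$ edges and maximum degree at most $d$. Its \emph{rank} is the rank of $A_B$ over $\F_2$. It is \emph{undetected} if $x^TA_By=0$ for all $x,y$ in the column space of $X$ that vanish on $Z$.

\begin{claim}\label{clm:undetected}
A candidate of rank $r\ge1$ is undetected with probability at most $2^{-\ell\min\{r,\ell\}/8}$.
\end{claim}

\begin{proof}
Condition on the rows of $X$ indexed by $Z$. These rows of $X'$ have a kernel of dimension at least $\ell$. Multiplying $X'$ by $\ell$ independent vectors of that kernel gives an $n\times\ell$ matrix $P$ that is zero on $Z$ and uniform elsewhere. In the same way, $X''$ gives an independent matrix $Q$. If the candidate is undetected, then $P^TA_BQ=0$. Given $P$, this has probability $2^{-\ell\rank(P^TA_B)}$.

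Let $\rho=\min\{r,\ell\}$, and take $\rho$ linearly independent columns of $A_B$. They vanish on $Z$, so their images under $P^T$ are independent uniform vectors in $\F_2^\ell$. If $\rank(P^TA_B)\le\rho/2$, then at most $\rho/2$ of these images span the others. This has probability at most $2^\rho(2^{\rho/2-\ell})^{\rho/2}\le2^{\rho-\ell\rho/4}$. As $\ell\ge16$, the total probability is at most $2^{\rho-\ell\rho/4}+2^{-\ell\rho/2}\le2^{-\ell\rho/8}$.
\end{proof}

We now count candidates. There are at most $n^{2s}$ sets $Z$, and at most $n^{2K}$ graphs with at most $K$ edges. If the rows indexed by $I$ form a basis for the row space of a symmetric matrix $A$, then $A_{I,I}$ is invertible and $A=A_{I,V}^TA_{I,I}^{-1}A_{I,V}$. So $A$ is determined by $I$ and these rows, and at most $n^{2r(d+1)}$ graphs have rank $r$ and maximum degree at most $d$.

The expected number of undetected candidates of rank at least $\log n$ is thus at most
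\[
\sum_{\log n\le r\le\ell}n^{2s+2r(d+1)}\,2^{-\ell r/8}\;+\;n^{2s+2K}\,2^{-\ell^2/8}
\;\le\;\sum_{r\ge1}2^{-4sr}+2^{-\ell^2/16}\;<\;1.
\]
In the first sum we used $\log n\le r$, $(d+1)\log n\le s$, and $\ell\ge64s$. In the last term we used that $2s\log n$ and $2K\log n$ are each at most $\ell^2/32$. Fix $X$ with no such candidate.

Let $G,H,S,T$ be as in the lemma, and put $Z=V\setminus(S\cup T)$ and $B=(G\triangle H)[S,T]$. Every vector in the column space of $X$ lies in the kernel of $\Delta=A_G+A_H$ over $\F_2$. When $x$ and $y$ vanish on $Z$, the sum in Claim~\ref{clm:cancel} equals $x^TA_By$. So $(Z,B)$ is undetected, and its rank is less than $\log n$. Each non-isolated vertex of $B$ lies in the support of some row in a fixed row basis of $A_B$, and each row has at most $d$ nonzero entries. The lemma follows.
\end{proof}

\subsection{Proof of Lemma~\ref{lem:cover}}

\begin{claim}\label{clm:buckets}
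Let $w=2\lceil\log n\rceil$. There are $w$ partitions of $V$, each into at most $64s$ \emph{buckets}, such that for every $W$ with $|W|\le s$, fewer than $s$ vertices outside $W$ share a bucket with a vertex of $W$ in at least $w/2$ of the partitions.
\end{claim}

\begin{proof}
Assign buckets independently and uniformly. Fix $W$ and a disjoint set $U$ of size $s$, and condition on the buckets of $W$. Each of the $ws$ assignments of vertices of $U$ lands in a bucket meeting $W$ independently, with probability at most $1/64$. At least half do so with probability at most $2^{ws}64^{-ws/2}\le n^{-4s}$. There are at most $n^{3s}$ pairs $(W,U)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:cover}]
Fix a prime $n<p\le2n$, and let $Y\in\F_p^{n\times s}$ have rows $(1,v,\dots,v^{s-1})$ for $v\in V$. Any $s$ rows of $Y$ are linearly independent.

Put $h=3k+2s$, and let $X$ be a binary matrix with $n$ rows, any $h$ of which are linearly independent. By the Gilbert--Varshamov argument, $h\log(en/h)+1$ columns suffice: choose each row to avoid all sums of fewer than $h$ earlier rows.

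The sketch of $G$ consists of $A_GY$ over $\F_p$, of $A_GX$ over $\F_2$, and of the integer vectors $A_G\one_C$ for all buckets $C$ of Claim~\ref{clm:buckets}. It has the stated size.

Let $G,H,S,T,W$ be as in the lemma, and let $\Delta=A_H-A_G$. Fix $u\in W\cap S$. Suppose that $\Delta x=\Delta y=0$ over some field, that $x$ agrees on $W$ with the indicator of $u$, and that $y$ vanishes on $W$. In Claim~\ref{clm:cancel}, the terms with $b\in W$ vanish. In every other term $b\in T\setminus W$, so $\Delta_{ab}\ne0$ forces $a\in W$. Hence
\begin{equation}\label{eq:row}
\sum_{b\in T\setminus W}\Delta_{ub}\,y_b=0.
\end{equation}
Let $N^+$ and $N^-$ be the sets of $b\in T\setminus W$ with $\Delta_{ub}=1$ and $\Delta_{ub}=-1$, respectively. By assumption $|N^-|\le k$.

\emph{Step 1: $N^+$ is small.} Work over $\F_p$, and choose a suitable $x$ in the column space of $Y$. For a bucket $C$ disjoint from $W$, equation~\eqref{eq:row} with $y=\one_C$ gives $|N^+\cap C|\equiv|N^-\cap C|\pmod p$. Since $p>n$, the two numbers are equal. Sum over all such buckets. Each vertex is counted at most $w$ times, and all but $s$ vertices of $N^+$ are counted at least $w/2$ times. So $(w/2)(|N^+|-s)\le wk$, that is, $|N^+|\le2k+s$.

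\emph{Step 2: $N^+$ and $N^-$ are empty.} The set $W'=W\cup N^+\cup N^-$ has size at most $h$. Suppose $v\in N^+\cup N^-$. Choose $x$ and $y$ in the column space of $X$ that agree on $W'$ with the indicators of $u$ and $v$. Then \eqref{eq:row} says that $\Delta_{uv}$ is even, a contradiction.

\emph{Step 3: no disagreement remains.} The same argument applies to each $u\in W\cap T$, with $S$ and $T$ exchanged. So every edge of $(G\triangle H)[S,T]$ has both ends in $W$. Suppose $uv$ is such an edge, with $u\in S$. Choose $x$ and $y$ in the column space of $X$ that agree on $W$ with the indicators of $u$ and $v$. The only nonzero term in Claim~\ref{clm:cancel} is $\Delta_{uv}$, again a contradiction.
\end{proof}

\subsection{Proof of Corollary~\ref{cor:ext}}

\begin{proof}
(1) Apply Theorem~\ref{thm:main} with $k=0$. For a failed set $Z$, Bob learns which partitions $(S,T)$ of $V\setminus Z$ have no surviving crossing edge, and this determines the components. For the lower bound, let $G_A$ be any bipartite graph with fixed sides of sizes $z$ and $n-z$. If all but one vertex of the first side fail, the component of the remaining one reveals its neighborhood. So the message determines $G_A$.

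(2) View a multigraph as a function $G:\binom V2\to\{0,\dots,2^w-1\}$. Each binary digit defines a simple graph, and Alice sends the messages of these $w$ graphs. Suppose that $G$ and $H$ have the same messages, and that $G(e)>H(e)$ for at most $k$ pairs $e$ across a $z$-separation.

We show that all digits agree across it, starting from the most significant. If the higher digits agree, then a pair whose current digit is $1$ in $G$ and $0$ in $H$ has $G(e)>H(e)$. There are at most $k$ such pairs, so the current digit agrees too. The proof of Claim~\ref{clm:decode} now applies, with Bob choosing any $H\ge G_B$ that has the received messages.

(3) Replace every hyperedge by a clique on its vertices, and add up the cliques. This gives a multigraph with multiplicities at most $m$ and the same components. Deleting a hyperedge subtracts its clique, so (2) applies.
\end{proof}

\section{A Matching Lower Bound}\label{sec:lower}

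\begin{lemma}\label{lem:lower}
For $2\le k\le n/8$, deciding whether $G_A-G_B$ is $k$-edge-connected requires $\Omega(nk\log(n/k))$ bits.
\end{lemma}

\begin{proof}
Let $d=\lfloor k/2\rfloor$ and $g=\lfloor n/(4d)\rfloor\ge4$. Take $d$ left groups and $d$ right groups, each of $g$ vertices. Let $\Gamma$ consist of an arbitrary perfect matching between each left group and each right group. Then $\Gamma$ is $d$-regular, and there are $(g!)^{d^2}$ choices for it. Split the remaining vertices into sets $C$ and $C'$, each of size at least $k$. Alice's graph consists of $\Gamma$ and all pairs that meet $C\cup C'$.

Fix a left vertex $u$ and a right vertex $v$, and put $S=C'\cup\{u,v\}$. Bob deletes the edges that meet $C\cup C'$ and cross $(S,\bar S)$, except for $k-2d\in\{0,1\}$ of them. This is valid for every $\Gamma$.

Each side of the cut induces a graph with more than $k$ vertices, at least $k$ of which are adjacent to all the others. So each side is $k$-edge-connected, and every other nontrivial cut has at least $k$ edges. The cut $(S,\bar S)$ has $k-2$ edges if $uv\in\Gamma$, and $k$ edges otherwise. Thus Bob's answer tells whether $uv\in\Gamma$.

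The message therefore determines $\Gamma$, which takes $d^2\log(g!)=\Omega(nk\log(n/k))$ bits.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tight}]
The lower bound is Lemma~\ref{lem:lower}. For the upper bound, apply Theorem~\ref{thm:main} with $z=0$. The function $k\log(n/k)$ is increasing for $k\le n/8$, so $n^{7/4}\sqrt{\log n}=O(nk\log(n/k))$ throughout the stated range.
\end{proof}

\section{The Vector Chromatic Number}\label{sec:vector}

The \emph{vector chromatic number} $\chi_v$ of a graph \cite{KMS} is the least $\kappa\ge2$ for which there is a positive semidefinite matrix, indexed by the vertices, whose diagonal entries equal $\kappa-1$ and whose entries on edges are at most $-1$.

The certificates of \cite{KPS} are entrywise nonnegative $N\times N$ matrices $M\succeq0$ with unit diagonal and with off-diagonal support on edges. Taking the inner product with the matrix above gives $\one^TM\one/N\le\chi_v$. So Theorem~\ref{thm:vector} bounds the value of every such certificate.

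We work within one class of Section~\ref{sec:samples} at a time. Let $J$ denote the all-ones matrix.

\begin{lemma}\label{lem:class}
There is a number $\Lambda=2^{O(n^{3/2}\log^{7/2}n)}$ such that every class has a symmetric matrix $Y$, indexed by its graphs, with $Y\succeq J$, with all diagonal entries equal to $\Lambda$, and with $Y(G,H)\le0$ whenever $G$ and $H$ are adjacent in $P_n$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Let $Y_1,\dots,Y_R$ be the matrices of the $R\le n^22^{n^{3/2}}$ classes. Since each $Y_i\succeq J$, the matrix $R\,(Y_1\oplus\dots\oplus Y_R)-J$ is positive semidefinite by Cauchy--Schwarz. Its diagonal entries are $R\Lambda-1$, and its entries on edges of $P_n$ are at most $-1$. Hence $\chi_v(P_n)\le R\Lambda$.
\end{proof}

\subsection{Defining the Matrix}

Fix a class, with chain $M_0,\dots,M_L$. A \emph{profile} is a tuple $\pi=(\pi_0,\dots,\pi_{L-1})$ of partitions of $V$. Let $\Cr(\pi)$ be the set of pairs $e$ such that, for some $j$, we have $e\in M_j$ and the ends of $e$ lie in different parts of $\pi_j$.

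For $B\subseteq\Cr(\pi)$, let $T_{\pi,B}(G,H)=1$ if $\one_H-\one_G$ agrees with $\one_B$ on $\Cr(\pi)$, and let it be $0$ otherwise. Put $E_\pi=T_{\pi,\emptyset}$.

\begin{claim}\label{clm:shift}
$E_\pi\succeq0$ and $T_{\pi,B}+T_{\pi,B}^T\preceq2E_\pi$.
\end{claim}

\begin{proof}
For a real vector $f$ and $D\subseteq\Cr(\pi)$, let $g(D)$ be the sum of $f(G)$ over the graphs $G$ in the class with $G\cap\Cr(\pi)=D$. Then $f^TE_\pi f=\sum_Dg(D)^2$. Also $f^TT_{\pi,B}f=\sum_{D\cap B=\emptyset}g(D)g(D\cup B)$, which is at most $\sum_Dg(D)^2$ by Cauchy--Schwarz.
\end{proof}

Call $\rho$ a \emph{parent} of $\pi$ if it arises by merging two parts of one $\pi_j$, and let $s(\rho,\pi)$ be the size of the smaller of the two. A profile has at most $n^3$ parents. Writing $\pi_j(v)$ for the part that contains $v$, set
\[
\beta=\bigl\lceil4\sqrt{n\log n}\,\bigr\rceil,\qquad A=4n^{2\beta+3},\qquad
\Phi(\pi)=\sum_{j<L}\sum_{v\in V}\log\frac n{|\pi_j(v)|},\qquad \mu(\pi)=A^{\Phi(\pi)}.
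\]
A merge at least doubles the part of each vertex on the smaller side. Thus
\begin{equation}\label{eq:parent}
\mu(\rho)\le A^{-s(\rho,\pi)}\mu(\pi)\qquad\text{for every parent $\rho$ of $\pi$.}
\end{equation}
Write $\rho\ge\pi$ if each $\rho_j$ is equal to or coarser than $\pi_j$. Every such $\rho\ne\pi$ satisfies $\rho\ge\rho'$ for some parent $\rho'$ of $\pi$. So induction on the total number of parts gives
\begin{equation}\label{eq:ancestors}
\sum_{\rho\ge\pi}\mu(\rho)\le\mu(\pi)+n^3\cdot\frac{2\mu(\pi)}{A}\le2\mu(\pi).
\end{equation}

A triple $(\rho,\pi,B)$ is \emph{admissible} if $\rho$ is a parent of $\pi$, $B\subseteq\Cr(\pi)$, and $1\le|B|\le\beta\,s(\rho,\pi)$. Our matrix is
\begin{equation}\label{eq:Y}
Y=\sum_\pi\mu(\pi)E_\pi\;-\sum_{(\rho,\pi,B)\text{ admissible}}2\mu(\rho)\bigl(T_{\pi,B}+T_{\pi,B}^T\bigr).
\end{equation}

\subsection{Proof of Lemma~\ref{lem:class}}

\begin{proof}
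\emph{The diagonal.} Admissible sets $B$ are nonempty, so the second sum in \eqref{eq:Y} vanishes on the diagonal. Each diagonal entry is $\Lambda=\sum_\pi\mu(\pi)$. By \eqref{eq:ancestors} for the finest profile,
\[
\Lambda\le2A^{Ln\log n}=2^{O(n^{3/2}\log^{7/2}n)}.
\]

\emph{The inequality $Y\succeq J$.} Fix $\pi$. A parent $\rho$ with $s(\rho,\pi)=s$ has at most $n^{2\beta s}$ admissible sets $B$. By Claim~\ref{clm:shift} and \eqref{eq:parent}, the terms subtracted for this parent sum to at most
\[
4\,(n^{2\beta}/A)^s\,\mu(\pi)E_\pi\preceq n^{-3}\mu(\pi)E_\pi.
\]
Hence the terms of \eqref{eq:Y} indexed by $\pi$ have a positive semidefinite sum. The coarsest profile has no parent and contributes exactly $J$.

\emph{Adjacent pairs.} Let $G,H$ be adjacent graphs in the class. After possibly exchanging them, some edge of $H\setminus G$ leaves a component $S_0$ of $G\setminus H$. Then $G[S_0,\bar S_0]\subsetneq H[S_0,\bar S_0]$.

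Let $\rho_j$ be the partition into connected components of $G_j\triangle H_j$. We have $E_\pi(G,H)=1$ exactly when $\pi\ge\rho$. By \eqref{eq:ancestors}, the first sum in \eqref{eq:Y} contributes at most $2\mu(\rho)$ to $Y(G,H)$. It suffices to find an admissible triple $(\rho,\pi,B)$ with $T_{\pi,B}(G,H)=1$.

Let $j$ be the largest index such that an edge of $G_j\triangle H_j$ crosses $(S_0,\bar S_0)$. Since $G_L=H_L$, we have $j<L$. Let $P$ be the part of $\rho_j$ that contains such an edge, and let $S$ be the smaller of $P\cap S_0$ and $P\setminus S_0$. Put $B=(G_j\triangle H_j)[S,\bar S]$, which is nonempty.

Every edge of $B$ lies within $P$, and so crosses $(S_0,\bar S_0)$. Therefore $B\subseteq H\setminus G$, and $B\cap M_{j+1}=\emptyset$ by the choice of $j$. Thus $G_{j+1}$ and $H_{j+1}$ agree across $(S,\bar S)$, and \eqref{eq:cut} gives
\[
|B|=|H_j[S,\bar S]|-|G_j[S,\bar S]|\le4|S|\sqrt{n\log n}\le\beta|S|.
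\]
Obtain $\pi$ from $\rho$ by splitting $P$ into $S$ and $P\setminus S$ in coordinate $j$. Then $\Cr(\pi)=\Cr(\rho)\cup M_j[S,P\setminus S]$, and on this set $\one_H-\one_G$ equals $\one_B$. So $(\rho,\pi,B)$ is admissible and $T_{\pi,B}(G,H)=1$, which gives $Y(G,H)\le0$.
\end{proof}

\end{document}
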